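\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[top=2.7cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\pr}{pr}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\eu}{\mathrm e}
\newcommand{\iu}{\mathrm i}
\newcommand{\diff}{\,\mathrm d}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\step}[1]{\par\medskip\noindent\textit{#1}}

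\title{A short proof of the null-controllability\\ of linear parabolic-transport systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Beauchard, Koenig and Le Balc'h found the minimal null-control time of constant coefficient parabolic-transport systems on the one-dimensional torus, with a control in each equation. We give a short proof of their theorem, under their hypotheses.

In large time the control is explicit. Following a scheme of Littman, we let the datum evolve freely on the line, and we cancel its final value by solving the system in the direction of the space variable. Both operations are contour integrals of the exponential of one matrix. The state is not split into hyperbolic, parabolic and low frequency parts, and there is no Lebeau--Robbiano iteration and no compactness-uniqueness argument. In small time, the obstruction comes from one approximate eigenvector.
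\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The control system}

Let $\T=\R/2\pi\Z$, and let $\omega\subset\T$ be open, with $\omega\neq\emptyset$ and $\omega\neq\T$. Given real $d\times d$ matrices $A$, $B$, $K$, put $P=\partial_t-B\partial_x^2+A\partial_x+K$. This note is about the system
\begin{equation}\label{Sys}\tag{Sys}
Pf=u1_\omega\quad\text{in }(0,T)\times\T,\qquad f(0,\cdot)=f_0,
\end{equation}
where the state $f$ and the control $u$ take values in $\C^d$. The hypotheses are those of~\cite{BKL}:
\begin{gather}
d=d_1+d_2\quad\text{with } d_1,d_2\geq1,\tag{H.1}\label{H1}\\
B=\begin{pmatrix}0&0\\0&D\end{pmatrix}\quad\text{with $D$ of size $d_2\times d_2$},\tag{H.2}\\
\Re\lambda>0\quad\text{for all }\lambda\in\Sp(D),\tag{H.3}\\
A=\begin{pmatrix}A'&A_{12}\\A_{21}&A_{22}\end{pmatrix}\quad\text{with $A'$ diagonalizable and }\Sp(A')\subset\R.\tag{H.4}\label{H4}
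\end{gather}
The blocks of $K$ are written $K_{ij}$, and $f=(f_1,f_2)\in\C^{d_1}\times\C^{d_2}$.

\begin{definition}\label{def:NC}
We call \eqref{Sys} \emph{null-controllable on $\omega$ in time $T$} when each $f_0\in L^2(\T)^d$ is driven to $f(T,\cdot)=0$ by some $u\in L^2((0,T)\times\T)^d$ with support in $[0,T]\times\omega$.
\end{definition}

\subsection{Statement of the results}

Let $\ell(\omega)$ be the supremum of the lengths of the connected components of $\T\setminus\omega$. Set
\[
\mu_*=\min_{\mu\in\Sp(A')}|\mu|,\qquad T^*=\frac{\ell(\omega)}{\mu_*}\ \text{ if }\mu_*>0,\qquad T^*=+\infty\ \text{ if }\mu_*=0 .
\]

\begin{theorem}[Beauchard, Koenig and Le Balc'h {\cite[Theorem 2]{BKL}}]\label{th:main}
Under \eqref{H1}--\eqref{H4}:
\begin{enumerate}
\item[(i)] if $0<T<T^*$, then \eqref{Sys} is not null-controllable on $\omega$ in time $T$;
\item[(ii)] if $T>T^*$, then \eqref{Sys} is null-controllable on $\omega$ in time $T$.
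\end{enumerate}
\end{theorem}

\begin{remark}\label{rk:weak}
The support condition can also be read in the \emph{weak sense}, that $u=0$ almost everywhere outside $(0,T)\times\omega$. We prove the theorem for both readings, with one necessary exception. If $\mu_*=0$ and $\omega$ has full measure, then the weak condition is empty and (i) fails for that reading, since one can multiply the free solution by $1-t/T$.
\end{remark}

It is noted in~\cite{BKL} that the parabolic part of the control can be chosen smooth. We recover this too.

\begin{corollary}\label{cor:smooth}
In Theorem~\ref{th:main}\,(ii), one can take $u_2\in C_c^\infty((0,T)\times\omega)^{d_2}$.
\end{corollary}

Here is the idea of the proof of (ii). Every equation carries a control, so a partition of unity reduces the problem to the following one. On an interval $[-a,a]$ with $2a<\mu_*T$, find a solution of $Py=0$ that goes from $f_0$ to $0$, with no boundary condition imposed. Put $\tau=a/\mu_*$, so that $T>2\tau$.

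When $\mu_*>0$, the equation $Pf=0$ is a first order system in $x$, whose exponential solutions are $\eu^{\sigma t+xN(\sigma)}$ for an explicit matrix $N(\sigma)$. Extend $f_0$ by zero and solve freely on $\R$. After time $\tau$ all singularities have passed the midpoint $x=0$. Accordingly, the free solution at time $T$ is a superposition of exponential solutions, with coefficients of size about $\eu^{\tau|\Re\sigma|}$. We switch on each exponential near $t=T/2$, on the line $x=0$, and solve in $x$. The switching spreads in time by at most $\tau$, so it reaches neither $t=0$ nor $t=T$. Summing gives a solution that starts from $0$ and ends at the same value as the free one. The difference of the two is $y$.

The case $T=T^*$, and the results of~\cite{BKL} with fewer controls than equations, are not discussed here.

\subsection{Organization of the article}

Section~\ref{sec:prel} contains an energy estimate, two bounds on $N$, and a cut-off function. Part (i) of Theorem~\ref{th:main} is proved in Section~\ref{sec:small}. Part (ii) and Corollary~\ref{cor:smooth} are proved in Section~\ref{sec:large}. Apart from textbook analysis, we quote only the duality between controllability and observability, for (i), and the hypoellipticity of parabolic operators, for the corollary.

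\subsection{Bibliographical comments}

\subsubsection{Earlier proofs}

The proof in~\cite{BKL} follows the strategy of Lebeau and Zuazua for thermoelasticity~\cite{LZ}. Analytic perturbation theory splits the high frequencies into parabolic and hyperbolic branches, and separates the latter by speed. The hyperbolic part is controlled by transport observability and a compactness-uniqueness argument. The parabolic part is controlled by the Lebeau--Robbiano method~\cite{LR}, adapted to systems. The Fredholm alternative reconciles the two controls, and a second compactness-uniqueness argument removes the finite-dimensional defect that remains.

Koenig and Lissy~\cite{KL} keep this plan and turn its last step into an abstract proposition. Olive~\cite{Olive} has recently given a general form of that step, together with a dual version. He also extends results of Tucsnak on two systems driven by one control (we know the latter work only from the account in~\cite{Olive}). The main theorems of~\cite{Olive} assume controllability up to finite-dimensional spaces, or an equivalent observability inequality. For \eqref{Sys}, this is what the separate study of the two branches provides. For particular equations there are also proofs by Carleman estimates~\cite{CRZ} and by Ingham-type inequalities~\cite{BCDK}.

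The proof below uses none of these control results or methods. Its only spectral input for (ii) is a polynomial bound on one projection (Lemma~\ref{lem:N}), which does not distinguish parabolic from hyperbolic modes.

\subsubsection{Origin of the method}

The general scheme is due to Littman and his coauthors~\cite{Lit78,Lit87,LM,LT}: solve in free space, wait until the solution is regular, cut it off in time, and correct the error by a Cauchy problem in the space direction. For the heat equation, see also the fundamental solution of Jones~\cite{Jones} and the flatness method of Martin, Rosier and Rouchon~\cite{MRR}. Solving outwards from the midpoint is a standard device for hyperbolic systems controlled at both ends; see Li and Rao~\cite{LiRao}. The extra unknown of Section~\ref{sec:side} is an analogue of the effective viscous flux of compressible fluids~\cite{Hoff}.

Our contribution is to carry out this scheme for the mixed system, in the optimal time, by means of Propositions~\ref{prop:free} and~\ref{prop:switch}. We do not know of an earlier proof of Theorem~\ref{th:main} along these lines. For (i), the use of high frequency transport solutions comes from~\cite{BKL}, and Lemma~\ref{lem:quasi} is a stripped-down form of the WKB construction of~\cite{KL}.

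\section{Preliminary results}\label{sec:prel}

A complex block-diagonal change of basis preserves the form of \eqref{Sys}, the spectrum of $A'$ and the statements to be proved. We use it to diagonalize $A'$, and to make $D$ triangular with very small off-diagonal entries. From now on the matrices may be complex, and
\begin{equation}\label{eq:normal}
A'\text{ is real and diagonal},\qquad D+D^*\text{ is positive definite}.
\end{equation}
We write $|\cdot|$ for Hermitian norms and the associated matrix norms. The positive constants $C$ and $c$ may change from line to line.

\subsection{Well-posedness and observability}

The symbol of $\mathcal L=-B\partial_x^2+A\partial_x+K$ is $L(\xi)=\xi^2B+\iu\xi A+K$, for $\xi\in\R$. By \eqref{eq:normal}, the block $A'$ does not contribute to $\Re\langle L(\xi)X,X\rangle$. The other blocks of $A$ contribute at most $C|\xi X_2||X|$. Young's inequality thus gives $c_0>0$ such that
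\begin{equation}\label{eq:coercive}
\Re\langle L(\xi)X,X\rangle\geq c|\xi X_2|^2-c_0|X|^2 .
\end{equation}
Hence $X(t)=\eu^{-tL(\xi)}X(0)$ satisfies, for $t\geq0$,
\begin{equation}\label{eq:energy}
\eu^{-2c_0t}|X(t)|^2+2c\int_0^t\eu^{-2c_0r}|\xi X_2(r)|^2\diff r\leq|X(0)|^2 .
\end{equation}
By Plancherel's theorem, on $\T$ or on $\R$, the Fourier multipliers $\eu^{-tL(\xi)}$ define a $C^0$ semigroup $\eu^{-t\mathcal L}$ on $L^2$. The \emph{free solution} $f(t)=\eu^{-t\mathcal L}f_0$ satisfies
\begin{equation}\label{eq:reg}
\eu^{-c_0t}f\in L^\infty(0,\infty;L^2),\qquad \eu^{-c_0t}\partial_xf_2\in L^2(0,\infty;L^2).
\end{equation}
Duhamel's formula gives the solution of \eqref{Sys}. It is the only distributional solution in $C^0([0,T];L^2(\T)^d)$, as one sees on Fourier coefficients.

Finally, we recall the usual duality~\cite[Theorem 2.44]{Coron}. If \eqref{Sys} is null-controllable on $\omega$ in time $T$, even in the weak sense, then there is $C$ such that $g(t)=\eu^{-t\mathcal L^*}g_0$ satisfies
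\begin{equation}\label{eq:obs}
\|g(T)\|_{L^2(\T)}\leq C\|g\|_{L^2((0,T)\times\omega)}\qquad\text{for all }g_0\in L^2(\T)^d .
\end{equation}

\subsection{The system as an evolution in space}\label{sec:side}

In this subsection $\mu_*>0$, so $A'$ is invertible and $|A'^{-1}|=1/\mu_*$. Introduce the flux $f_3=D\partial_xf_2-A_{21}f_1-A_{22}f_2$. This definition and the equation $Pf=0$ together read
\begin{align*}
\partial_xf_1&=-A'^{-1}(\partial_tf_1+A_{12}\partial_xf_2+K_{11}f_1+K_{12}f_2),\\
\partial_xf_2&=D^{-1}(A_{21}f_1+A_{22}f_2+f_3),\\
\partial_xf_3&=\partial_tf_2+K_{21}f_1+K_{22}f_2 .
\end{align*}
Insert the second line in the first. For $U=(f_1,f_2,f_3)$, we get the equivalent system
\begin{equation}\label{eq:side}
\partial_xU=N(\partial_t)U,\qquad
N(s)=s\begin{pmatrix}-A'^{-1}&0&0\\0&0&0\\0&I&0\end{pmatrix}
+\begin{pmatrix}*&*&*\\ *&*&D^{-1}\\ *&*&0\end{pmatrix},
\end{equation}
where the stars are constant blocks. Write $\pr U=(f_1,f_2)$. If $U$ solves \eqref{eq:side}, then $P(\pr U)=0$. For each $s\in\C$, the matrix $\eu^{st+xN(s)}$ solves \eqref{eq:side}.

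For $R>c_0$, we define a sector, its boundary, and a vertical line inside it:
\[
\Sigma=\{R+r\eu^{\iu\theta};\ r\geq0,\ |\theta|\leq3\pi/4\},\qquad\Gamma=\partial\Sigma,\qquad\Lambda=\{\Re s=R+1\}.
\]
Both contours are oriented upwards. Note that $\exp(\eta\Re\sigma+C|\sigma|^{1/2})$ is integrable on $\Gamma$ for all $\eta,C>0$. On $\Sigma$, the symbol $\sqrt s$ denotes the principal square root.

\begin{lemma}\label{lem:N}
\begin{enumerate}
\item[(a)] For each $a>0$ there is $C$ such that, for $s\in\C$ and $x\in[-2a,2a]$,
\[
|\eu^{xN(s)}|\leq C\exp\Big(\frac{|x|}{\mu_*}|\Re s|+C|s|^{1/2}\Big).
\]
\item[(b)] If $R$ is large enough, then $N(s)/\sqrt s$ has no eigenvalue on $\iu\R$ for $s\in\Sigma$. Its spectral projection $\Pi(s)$ associated with the right half-plane is holomorphic near $\Sigma$, and $|\Pi(s)|\leq C|s|$ on $\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
The bound (a) is clear for $|s|\leq1$. Let $s=k^2$ with $|k|\geq1$, and let $S=\diag(|k|^{1/2}I,I,kI)$, so that $|S||S^{-1}|=|k|$. Computing block by block,
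\begin{equation}\label{eq:scaled}
M:=\frac1kS^{-1}N(s)S=\begin{pmatrix}-kA'^{-1}&0\\0&\Theta\end{pmatrix}+O(|k|^{-1/2}),\qquad
\Theta=\begin{pmatrix}0&D^{-1}\\I&0\end{pmatrix}.
\end{equation}

(a) Since $A'$ is real and diagonal, the Hermitian part of $kM$ has norm at most $|\Re s|/\mu_*+C|k|$. By Gr\"onwall's lemma, $|\eu^{xkM}|\leq\exp(|x||\Re s|/\mu_*+C|x||k|)$. Conjugating back by $S$ costs a factor $|k|\leq\eu^{|k|}$.

(b) The eigenvalues of $\Theta^2=\diag(D^{-1},D^{-1})$ have positive real part, so $\Theta$ has no eigenvalue on $\iu\R$. For $s\in\Sigma$ we have $|s|\geq R/\sqrt2$ and $|\arg s|\leq3\pi/4$, so $k=\sqrt s$ satisfies $\Re k\geq|k|/3$. The entries of the diagonal matrix $kA'^{-1}$ therefore stay at a fixed distance from $\iu\R$. Thus the resolvent of the block-diagonal matrix in \eqref{eq:scaled} is bounded on $\iu\R$, uniformly in $s\in\Sigma$. For large $R$, a Neumann series gives the same property for $M$. Now
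\[
\Pi(s)=S\Big(\frac1{2\pi\iu}\oint(z-M)^{-1}\diff z\Big)S^{-1},
\]
where the contour bounds the half-disc $\{\Re z>0,\ |z|<|M|+1\}$. The contour has length $O(|k|)$ and the resolvent is uniformly bounded on it, so $|\Pi(s)|\leq C|k|^2$. The same Cauchy formula for $N(s)/\sqrt s$, with a locally fixed contour, shows that $\Pi$ is holomorphic.
\end{proof}

\subsection{A cut-off function}

The factor $\eu^{C|s|^{1/2}}$ will be absorbed by the following classical function (see~\cite[\S1.3]{Hor}).

\begin{lemma}\label{lem:phi}
For each $\delta>0$, there is a smooth probability density $\phi$, supported in $[-\delta,\delta]$, such that $\Phi(\zeta)=\int\eu^{-\zeta t}\phi(t)\diff t$ satisfies
\begin{equation}\label{eq:Phi}
|\Phi(\zeta)|\leq C\exp\big(\delta|\Re\zeta|-c|\zeta|^{2/3}\big),\qquad\zeta\in\C .
\end{equation}
\end{lemma}

\begin{proof}
Let $\delta_j=\delta j^{-3/2}/3$ for $j\geq1$, so that $\sum\delta_j<\delta$. Take the infinite convolution of the uniform probability measures on the intervals $[-\delta_j,\delta_j]$. Its transform is $\Phi(\zeta)=\prod_j\sinh(\delta_j\zeta)/(\delta_j\zeta)$. The $j$-th factor has modulus at most $\eu^{\delta_j|\Re\zeta|}\min(1,|\delta_j\zeta|^{-1})$, and the minimum is at most $1/\eu$ for $j\leq(\delta|\zeta|/(3\eu))^{2/3}$. This proves \eqref{eq:Phi}, which implies that the measure has a smooth density.
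\end{proof}

\section{The obstruction in small time}\label{sec:small}

This section proves Theorem~\ref{th:main}\,(i). We first show that, at high frequency, one fixed vector is simply transported.

\begin{lemma}\label{lem:quasi}
Let $\mu\in\Sp(A')$ and $T>0$. There are $\kappa\in\C$ and $X\in\C^d\setminus\{0\}$ such that
\[
\big|\eu^{-tL(n)}X-\eu^{-t(\iu n\mu+\kappa)}X\big|\leq\frac C{1+|n|}\qquad\text{for }n\in\Z,\ 0\leq t\leq T.
\]
\end{lemma}

\begin{proof}
We may assume $n\neq0$. Put $z=\iu n$ and $X_n=(v_0+z^{-1}v_1,\ z^{-1}w_1+z^{-2}w_2)$. Up to $O(1/|n|)$, the two blocks of $(L(n)-z\mu-\kappa)X_n$ are
\begin{gather*}
z(A'-\mu)v_0+\big[(A'-\mu)v_1+A_{12}w_1+(K_{11}-\kappa)v_0\big],\\
z(A_{21}v_0-Dw_1)+\big[A_{21}v_1+K_{21}v_0+(A_{22}-\mu)w_1-Dw_2\big].
\end{gather*}
Let $G=K_{11}+A_{12}D^{-1}A_{21}$, and let $Q$ be the orthogonal projection on $\ker(A'-\mu)$. Choose an eigenvector $v_0\in\ker(A'-\mu)$ of $QG$, with eigenvalue $\kappa$, and put $w_1=D^{-1}A_{21}v_0$. The terms of order $z$ vanish. The vector $(G-\kappa)v_0$ lies in $\ker Q$, which is the range of $A'-\mu$, so some $v_1$ cancels the first bracket. Then some $w_2$ cancels the second.

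Duhamel's formula and \eqref{eq:energy} now give $\eu^{-tL(n)}X_n=\eu^{-t(\iu n\mu+\kappa)}X_n+O(1/|n|)$. Take $X=(v_0,0)$, which is $X_n+O(1/|n|)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}\,(i)]
Let $T<T^*$, and let $\mu\in\Sp(A')$ with $|\mu|=\mu_*$.

\step{Step 1: Failure of observability.}
Suppose that $\mu_*>0$ or that $\T\setminus\omega$ has positive measure. Then there is a set $E$ of positive measure such that $E-\mu t$ is disjoint from $\omega$ for $0\leq t\leq T$. Indeed, if $\mu_*>0$, we take a short arc at one end of a component of $\T\setminus\omega$ longer than $\mu_*T$. If $\mu_*=0$, we take $E=\T\setminus\omega$.

The triple $(A^*,B^*,K^*)$ also satisfies \eqref{eq:normal}, with the same $A'$, and its symbol at $-n$ is $L(n)^*$. Let $X$ and $\kappa$ be given by Lemma~\ref{lem:quasi} for this triple. For $j\geq1$, set
\[
g_0^j(x)=1_E(x)\eu^{\iu jx}X,\qquad g^j(t)=\eu^{-t\mathcal L^*}g_0^j,\qquad h^j(t,x)=\eu^{-\kappa t}g_0^j(x+\mu t).
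\]
If $\gamma_n$ are the Fourier coefficients of $1_E$, the lemma and dominated convergence give
\[
\sup_{0\leq t\leq T}\|g^j(t)-h^j(t)\|^2_{L^2(\T)}\leq C\sum_{n\in\Z}\frac{|\gamma_n|^2}{(1+|n+j|)^2}\xrightarrow[j\to\infty]{}0 .
\]
But $h^j$ vanishes on $(0,T)\times\omega$, while $\|h^j(T)\|_{L^2(\T)}$ is positive and independent of $j$. So \eqref{eq:obs} fails, and \eqref{Sys} is not null-controllable, even in the weak sense.

\step{Step 2: The exceptional case of Remark~\ref{rk:weak}.}
Let $\mu_*=0$. Pick $x_0\notin\omega$, and put $\omega_j=\T\setminus[x_0-1/j,x_0+1/j]$. Let $F_j$ be the set of data driven to $0$ in time $T$ by a control of norm at most $j$ that vanishes outside $\omega_j$. It is convex and symmetric, and it is closed by weak compactness. If Definition~\ref{def:NC} held, the sets $F_j$ would cover $L^2(\T)^d$. By Baire's theorem, one of them would contain a ball centered at $0$. This contradicts Step~1 for $\omega_j$.
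\end{proof}

\section{Null-controllability in large time}\label{sec:large}

This section proves Theorem~\ref{th:main}\,(ii), so $\mu_*>0$. We fix $R$ as in Lemma~\ref{lem:N}.

\subsection{Reduction to an interval}

\begin{prop}\label{prop:local}
Let $J$ be a compact interval of length less than $\mu_*T$, and let $f_0\in L^2(J)^d$. There is $y\in C^0([0,T];L^2(J)^d)$, with $\partial_xy_2\in L^2((0,T)\times J)^{d_2}$, such that
\[
Py=0\ \text{ in the interior of }[0,T]\times J,\qquad y(0)=f_0,\qquad y(T)=0 .
\]
\end{prop}

\begin{proof}[Proof of Theorem~\ref{th:main}\,(ii) from Proposition~\ref{prop:local}]
Regard $\omega$ and $f_0$ as periodic objects on $\R$. Every interval longer than $\ell(\omega)$ meets $\omega$, and $\ell(\omega)<\mu_*T$. So there are points $x_0<\dots<x_m=x_0+2\pi$ of $\omega$ with $x_j-x_{j-1}<\mu_*T$. Choose $\epsilon>0$ so small that each $[x_j-\epsilon,x_j+\epsilon]$ lies in $\omega$ and each $J_j=[x_{j-1}-\epsilon,x_j+\epsilon]$ is shorter than $\mu_*T$. Let $y^j$ be given by Proposition~\ref{prop:local} on $J_j$.

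Let $H$ be a smooth function going from $0$ to $1$, with $H'\in C_c^\infty(-\epsilon,\epsilon)$. Put $\chi_j(x)=H(x-x_{j-1})-H(x-x_j)$. Then $\chi_j$ is supported in the interior of $J_j$, and $\chi_j'$ is supported in $\omega$. By telescoping, the $2\pi\Z$-translates of $\chi_1,\dots,\chi_m$ add up to $1$. Therefore
\[
f(t,x)=\sum_{n\in\Z}\sum_{j=1}^m(\chi_jy^j)(t,x+2\pi n)
\]
belongs to $C^0([0,T];L^2(\T)^d)$ and satisfies $f(0)=f_0$ and $f(T)=0$. Moreover,
\[
P(\chi_jy^j)=\chi_j'\,(Ay^j-2B\partial_xy^j)-\chi_j''\,By^j ,
\]
and $B\partial_xy^j=(0,D\partial_xy^j_2)$ is square integrable. So $u=Pf$ is in $L^2$, with support in $[0,T]\times\omega$.
\end{proof}

\subsection{Control strategy on an interval}

By translation and linearity, we may assume that $J=[-a,a]$ and $\|f_0\|_{L^2(J)}\leq1$. Define $\tau$ and $\delta>0$ by
\[
\tau=\frac a{\mu_*},\qquad T=2\tau+4\delta ,
\]
and let $\phi$ and $\Phi$ be given by Lemma~\ref{lem:phi} for this $\delta$. Extend $f_0$ by zero, and let $f(t)=\eu^{-t\mathcal L}f_0$ be the free solution \emph{on the line}. For $s\in\Sigma$, set
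\[
W(s)=\Pi(s)\int_{-a}^a\eu^{-x'N(s)}b(x')\diff x',\qquad\text{where }b=(-A'^{-1}f_{01},\,0,\,f_{02}).
\]
By Lemma~\ref{lem:N}, $W$ is holomorphic near $\Sigma$, and
\begin{equation}\label{eq:W}
|W(s)|\leq C\exp\big(\tau|\Re s|+C|s|^{1/2}\big),\qquad s\in\Sigma .
\end{equation}

The next two propositions say that $f(T)$ is a superposition of exponential solutions, and that each of these can be reached from zero at a small enough cost.

\begin{prop}\label{prop:free}
For almost every $x\in J$,
\[
f(T,x)=\frac1{2\pi\iu}\int_\Gamma\pr\big(\eu^{\sigma T+xN(\sigma)}W(\sigma)\big)\diff\sigma .
\]
\end{prop}

\begin{prop}\label{prop:switch}
For $\sigma\in\Gamma$, the formula
\begin{equation}\label{eq:V}
V_\sigma(t,x)=\frac1{2\pi\iu}\int_\Lambda\eu^{st+xN(s)}\,\eu^{-(s-\sigma)T/2}\,\frac{\Phi(s-\sigma)}{s-\sigma}\diff s
\end{equation}
defines a smooth matrix solution of \eqref{eq:side} on $[0,T]\times J$, such that
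\[
V_\sigma(0,x)=0,\qquad V_\sigma(T,x)=\eu^{\sigma T+xN(\sigma)} .
\]
For each multi-index $\alpha$, there is $C_\alpha$ independent of $\sigma$ such that, on $[0,T]\times J$,
\begin{equation}\label{eq:Vbound}
|\partial_{t,x}^\alpha V_\sigma|\leq C_\alpha\exp\big((\tau+\delta)\Re\sigma+C_\alpha|\sigma|^{1/2}\big).
\end{equation}
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:local} from Propositions~\ref{prop:free} and~\ref{prop:switch}]
On $\Gamma$ we have $|\Re\sigma|\leq2R-\Re\sigma$. So \eqref{eq:W} and \eqref{eq:Vbound} bound each derivative of $V_\sigma W(\sigma)$ by $C\exp(\delta\Re\sigma+C|\sigma|^{1/2})$, which is integrable on $\Gamma$. Hence
\[
v(t,x)=\frac1{2\pi\iu}\int_\Gamma\pr\big(V_\sigma(t,x)W(\sigma)\big)\diff\sigma
\]
is a smooth solution of $Pv=0$ on $[0,T]\times J$. It satisfies $v(0)=0$ and $v(T)=f(T)$ on $J$. Take $y=f-v$, which has the required regularity by \eqref{eq:reg}.
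\end{proof}

\subsection{The free solution: proof of Proposition~\ref{prop:free}}

\step{Step 1: The Laplace transform.}
Let $U=(f_1,f_2,f_3)$ be associated with $f$ as in Section~\ref{sec:side}. By \eqref{eq:reg}, $\widetilde U(s)=\int_0^\infty\eu^{-st}U(t)\diff t$ is holomorphic in $\Re s>c_0$, with values in $L^2(\R)$. From \eqref{eq:side} we get $\partial_x\widetilde U=N(s)\widetilde U-b$. So, for some vector $w=w(s)$,
\[
\widetilde U(s,x)=\eu^{xN(s)}w-Z(s,x),\qquad Z(s,x)=\int_{-a}^x\eu^{(x-x')N(s)}b(x')\diff x' .
\]
Let $s>R$ be real. Then $N(s)$ has no eigenvalue on $\iu\R$, and $\Pi(s)$ is its spectral projection for the right half-plane. Recall that $b=0$ outside $J$. Square integrability as $x\to-\infty$ forces $\Pi(s)w=w$. Square integrability as $x\to+\infty$ forces $\Pi(s)w=W(s)$. Thus $w=W(s)$. By analytic continuation, $\widetilde f=\pr\widetilde U$ satisfies
\begin{equation}\label{eq:laplace}
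\widetilde f(s,x)=\pr\big(\eu^{xN(s)}W(s)-Z(s,x)\big)\qquad\text{in }L^2(J),\ \text{for }\Re s>R .
\end{equation}

\step{Step 2: Inversion.}
Let $0<\epsilon\leq1$. Fourier inversion gives $\frac1{2\pi\iu}\int_\Lambda\eu^{st}\Phi(\epsilon s)\diff s=\epsilon^{-1}\phi(t/\epsilon)$. By Fubini's theorem,
\begin{equation}\label{eq:moll}
\int_{-\delta}^\delta\phi(t)f(T-\epsilon t)\diff t=\frac1{2\pi\iu}\int_\Lambda\eu^{sT}\Phi(\epsilon s)\widetilde f(s)\diff s .
\end{equation}
Insert \eqref{eq:laplace}. Its first term is holomorphic near $\Sigma$, and its second term is entire. By Lemma~\ref{lem:N}\,(a) and \eqref{eq:W}, they are $O(\exp(2\tau|\Re s|+C|s|^{1/2}))$, on $\Sigma$ and on $\C$ respectively, uniformly in $x\in J$. Since $T=2\tau+4\delta$, their products with $\eu^{sT}\Phi(\epsilon s)$ are bounded, for $\Re s\leq R+1$, by
\[
C\exp\big(3\delta\Re s+C|s|^{1/2}-c|\epsilon s|^{2/3}\big),
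\]
with constants independent of $\epsilon$. As $2/3>1/2$, large circular arcs to the left of $\Lambda$ contribute nothing in the limit. By Cauchy's theorem, the integral of the term with $Z$ is zero, and in the other term we may replace $\Lambda$ by $\Gamma$. So \eqref{eq:moll} equals, on $J$,
\[
\frac1{2\pi\iu}\int_\Gamma\Phi(\epsilon\sigma)\pr\big(\eu^{\sigma T+xN(\sigma)}W(\sigma)\big)\diff\sigma .
\]
Let $\epsilon\to0$. The left side of \eqref{eq:moll} tends to $f(T)$ in $L^2$. In the last integral, $\Phi(\epsilon\sigma)\to1$, and the integrand is dominated by $C\exp(3\delta\Re\sigma+C|\sigma|^{1/2})$.\qed

\subsection{Switching on an exponential: proof of Proposition~\ref{prop:switch}}

\step{Step 1: The estimate.}
Let $s\in\Lambda$ and $\zeta=s-\sigma$, so that $\Re\zeta=R+1-\Re\sigma\geq1$. Since $T/2-\delta=\tau+\delta$, the bound \eqref{eq:Phi} gives
\[
\big|\eu^{-\zeta T/2}\Phi(\zeta)/\zeta\big|\leq C\exp\big((\tau+\delta)\Re\sigma-c|\zeta|^{2/3}\big).
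\]
Each differentiation of $\eu^{st+xN(s)}$ brings a factor $O(|s|)$, and $|s|^{1/2}\leq|\sigma|^{1/2}+|\zeta|^{1/2}$. So Lemma~\ref{lem:N}\,(a) gives, on $[0,T]\times J$,
\[
\big|\partial^\alpha_{t,x}\eu^{st+xN(s)}\big|\leq C_\alpha\exp\big(C_\alpha|\sigma|^{1/2}+C_\alpha|\zeta|^{1/2}\big).
\]
The integral of $\exp(C_\alpha|\zeta|^{1/2}-c|\zeta|^{2/3})$ along a vertical line is bounded independently of the line. This proves \eqref{eq:Vbound}. It also allows differentiation under the integral sign, so $V_\sigma$ solves \eqref{eq:side}.

\step{Step 2: The values at $t=0$ and $t=T$.}
Fix $\sigma$. Up to a constant, the integrand of \eqref{eq:V} is bounded for large $|s|$ by
\[
\exp\Big(\Big(t-\frac T2\Big)\Re s+(\tau+\delta)|\Re s|+C|s|^{1/2}-c|s-\sigma|^{2/3}\Big).
\]
Recall that $T/2>\tau+\delta$. For $t=0$, we can therefore close the contour to the right. There is no pole on that side, so $V_\sigma(0,x)=0$. For $t=T$, we can close it to the left. The only pole is $s=\sigma$, and since $\Phi(0)=1$ the residue is $\eu^{\sigma T+xN(\sigma)}$.\qed

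\medskip
The proof of Theorem~\ref{th:main} is complete.

\subsection{Smooth parabolic controls}

\begin{proof}[Proof of Corollary~\ref{cor:smooth}]
Apply Theorem~\ref{th:main}\,(ii) on $[\epsilon,T-\epsilon]$, with $\epsilon>0$ small, and use no control at other times. We get a trajectory $f$ from $f_0$ to $0$ whose control $u$ has compact support in $(0,T)\times\omega$.

Let $P_2=\partial_t-D\partial_x^2+A_{22}\partial_x+K_{22}$, and solve $P_2\psi=u_2$ on $(0,T)\times\T$ with $\psi(0)=0$. By \eqref{eq:coercive} with $X_1=0$, we have $\psi\in C^0([0,T];L^2)\cap L^2(0,T;H^1)$. Outside the support of $u$, each component of $\psi$ is annihilated by the scalar operator $\det P_2$. Give $\partial_t$ weight $2$ and $\partial_x$ weight $1$. The weighted principal symbol of $\det P_2$ is $\det(\iu\eta+\xi^2D)$, which is nonzero for real $(\eta,\xi)\neq0$. Constant coefficient operators with this property are hypoelliptic~\cite[\S11.1]{Hor}. So $\psi$ is smooth outside the support of $u$.

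Take $\chi\in C_c^\infty((0,T)\times\omega)$ equal to $1$ near that support. Then $f-(0,\chi\psi)$ still goes from $f_0$ to $0$, and its control is
\[
\big(u_1-(A_{12}\partial_x+K_{12})(\chi\psi),\ -[P_2,\chi]\psi\big).
\]
The first component is in $L^2$, with compact support in $(0,T)\times\omega$. The second is in $C_c^\infty((0,T)\times\omega)^{d_2}$.
\end{proof}

\end{document}
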